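\documentclass{iopart}

\begin{document}

\title[QMC Without Freezing for Frustrated XXZ Models]
{Quantum Monte Carlo Without Freezing for Frustrated XXZ Models in the Ising Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sign-free quantum Monte Carlo simulations of frustrated spin 1/2 XXZ models have been
expected to freeze once the Ising exchange $J_z$ is large enough. We construct an
algorithm that provably does not. On the triangular lattice at $J_z=\infty$ it samples
world-lines, including all winding sectors, in polynomial time whenever
$T\ge 50J_\perp$, even though the underlying classical manifold is critical. It does
the same for the ring-exchange model of the kagome Mott lobes when
$T\ge 22.5J_\perp^3/J_z^2$. The key step is a proof that the log-concavity of dimer
coverings survives overlapping quantum resonances of arbitrary size. For the kagome
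model in zero field we also obtain the partition function in polynomial time for every
$J_z$, above a temperature set by $J_\perp$ alone.
\end{abstract}

\section{Introduction}

A model without a sign problem need not be easy to simulate by quantum Monte Carlo
(QMC). A standard example is the spin 1/2 XXZ Hamiltonian
\begin{equation}
H=-J_\perp\sum_{\langle i,j\rangle}(S^x_iS^x_j+S^y_iS^y_j)
+J_z\sum_{\langle i,j\rangle}S^z_iS^z_j-h\sum_iS^z_i
\label{XXZ}
\end{equation}
with $J_\perp,J_z>0$, known for its supersolid on the triangular lattice \cite{super}
and its valence-bond solid on the kagome lattice \cite{VBS}. At large $J_z$ the spins
are confined to a degenerate manifold of minimally frustrated states, which is hard to
traverse. Melko \cite{Melko} showed numerically that a stochastic series expansion
built on triangular plaquettes \cite{LG}, combined with parallel tempering, postpones
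the resulting freezing. He pointed out that global barriers remain, and expected every
QMC scheme to freeze at large enough $J_z$. His updates certainly do so on the
triangular lattice at $J_z=\infty$, since reversing one spin at a time conserves the
winding numbers at any temperature.

Later algorithms work directly with such constraints \cite{BRD,sweep} and include
loops that change the winding sector \cite{Yan,DSA}. They come with no bound on the
equilibration time. The known polynomial-time guarantees concern other regimes.
Cluster expansions need a temperature $T=1/\beta$ of order $J_z$ or higher
\cite{MH,Mann,SA}, or finitely many stable classical ground states \cite{HM}. Results
at all temperatures cover XY models \cite{BG,RT} or, on a quantum computer, models with
$|J_z|\le J_\perp$ \cite{BGLW}. The triangular lattice at $T\ll J_z$ is a difficult
case for these methods, because its classical manifold has power-law correlations
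\cite{Steph}. Weak classical perturbations of such a state can be controlled by the
renormalization group \cite{GMT}, but that work does not supply a sampler.

Our main result is the following. {\it Consider (\ref{XXZ}) on a triangular torus of
$N=L^2$ sites at $h=0$ and $J_z=\infty$, summed over periodic and antiperiodic boundary
conditions, and let $T\ge50J_\perp$. For every fixed $p$, one can sample the world-line
distribution to total variation error $N^{-p}$, and estimate the partition function to
relative error $N^{-p}$ with high probability, in time polynomial in $N$. The Markov
chain used relaxes within $32N^3$ worm updates, of mean length at most $1024N^2$
moves.} The conclusion persists for every finite $J_z\ge TN^{p+3}$. To our knowledge
this is the first polynomial-time guarantee for the model in its Ising limit.

Section~2 constructs the algorithm and proves these bounds. The new ingredients are the
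log-concavity statement of Section~\ref{Lor} and the decomposition of
Section~\ref{Layers} that makes it usable. The chain on paired variables, and the
transport argument of Section~\ref{Gap}, are adapted from the recent algorithm for
common bases of two matroids \cite{OAI} (see also \cite{CL}). We derive the weighted
form that we need. Section~3 turns to the individual XXZ models, including two kagome
cases.

\section{World-line QMC for resonating dimers}

Let $G$ be the $L\times L$ honeycomb lattice on a torus, with $L$ large. It has $N$
black vertices, $N$ white vertices and $N$ hexagons. We write $V$ for its vertex set.
On dimer coverings of $G$ consider
\begin{equation}
H_{\rm d}=-g\sum_\gamma F_\gamma ,\qquad g>0 .
\label{QDM}
\end{equation}
The flip $F_\gamma$ exchanges the occupied and empty edges of the cycle $\gamma$ if
they alternate, and gives zero otherwise. Each cycle has $2\ell$ edges. In {\it model T}
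the cycles are the perimeters of pairs of adjacent hexagons ($\ell=5$). In {\it model K}
they are single hexagons ($\ell=3$).

A {\it history} is an initial covering followed by flips at times
$0<\tau_1<\dots<\tau_m<\beta$. Its weight is $g^m\,d\tau_1\cdots d\tau_m$. We require
every hexagon to take part in an even number of flips, so that the covering returns to
itself, and call the total weight $Z$. In this section we show how to sample histories
and estimate $Z$ in polynomial time, provided that
\begin{equation}
\beta g\le 1/100\quad\mbox{(model T)},\qquad \beta g\le1/15\quad\mbox{(model K)} .
\label{range}
\end{equation}
Running times count arithmetic operations. We fix $K=11/10$ and $\kappa=2K$.

\subsection{Decomposition into resonance tiles}
\label{Tiles}

Mark every edge that is occupied at some time. A connected component of marked edges is
either a static dimer or a union of flipped cycles. In the second case we call its
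vertex set $X$ a {\it tile} and its part of the history a {\it cluster}. Let $k(X)$ be
the number of black vertices of $X$, and $W(X)$ the total weight of the clusters on $X$.
Different components evolve independently, so $Z=Z(V)$, where
\begin{equation}
Z(A)=\sum_{\rm tilings\ of\ A}\ \prod_{{\rm tiles}\ X}W(X) .
\label{tiling}
\end{equation}
Here a tiling is a partition of $A$ into dimers and tiles.

The marked graph on a tile is connected, and each of its edges belongs to a dimer
covering of the tile. A bipartite graph with these properties still has a covering
after any one black and any one white vertex are removed (\cite{LP}, Theorem 4.1.1).
Thus every tile is {\it flexible}: $X$ and all the sets $X-b-w$ have dimer coverings,
and every vertex of $X$ has at least two neighbours in $X$.

Tiles are also rare. For every vertex $b$,
\begin{equation}
\sum_{{\rm clusters}\ C\ni b}\kappa^{\ell m(C)/2}\,{\rm weight}(C)\le\frac15 ,
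\label{clusterbound}
\end{equation}
where $m(C)$ is the number of flips and the sum includes the time integrals.

To see this, note that two cycles of $G$ that share a vertex share an edge. Given the
ordered flips of a cluster, the initial state of one edge therefore fixes all the
others. Hence the clusters with $m_\gamma$ flips of each cycle $\gamma$ have total
weight at most $2\prod_\gamma(\beta g)^{m_\gamma}/m_\gamma!$.

Next we divide the flips into {\it units}. In model K a unit is a pair of flips of one
hexagon. In model T the flips form a multigraph with even degrees on the triangular
lattice of hexagons, and the units are the doubled bonds and simple cycles into which it
decomposes. Give a unit $u$ with $r$ flips the weight $z_u=(\beta g)^2/2$ if $r=2$, and
$z_u=(\beta g)^r$ otherwise. If $u$ occurs $n_u$ times, then
\[
\prod_\gamma\frac{(\beta g)^{m_\gamma}}{m_\gamma!}\le\prod_u\frac{z_u^{n_u}}{n_u!},
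\]
because $(n+n')!\ge n!\,n'!$ and $(2n)!\ge2^nn!$.

Put $\zeta_u=\kappa^{\ell r/2}z_u$ and $y=\kappa^{\ell/2}e^{1/6}\beta g$. Let $s$ be the
sum of $\zeta_ue^{r/6}$ over the units that involve a given hexagon. At most
$6\cdot5^{r-3}$ simple cycles of length $r$ pass through a site of the triangular
lattice. By (\ref{range}),
\begin{eqnarray*}
y<0.085,\qquad s\le3y^2+6y^3/(1-5y)<1/30\qquad&\mbox{(model T)},\\
y<0.257,\qquad s=y^2/2<1/30&\mbox{(model K)} .
\end{eqnarray*}
Two units touch if they involve equal or adjacent hexagons. At most $5r$ hexagons are
equal or adjacent to those of a given unit. Bound each connected family of units by its
spanning trees. The sum $t_u$ over trees rooted at $u$, with the root weight omitted,
obeys the recursion $t_u=\exp(\sum_{u'}\zeta_{u'}t_{u'})$, where $u'$ runs over the
units touching $u$. Induction on the depth gives $t_u\le e^{5rs}\le e^{r/6}$. Since $b$
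lies on three hexagons, the left side of (\ref{clusterbound}) is at most
$2\cdot3s\le1/5$.

Every vertex of a cluster lies on at least two of its $m$ flipped cycles, counted with
multiplicity. Hence $k\le\ell m/2$, and
\begin{equation}
\sum_{X\ni b}\kappa^{k(X)}W(X)\le\frac15 .
\label{tilebound}
\end{equation}
Moreover $Z(V-X)\le Z(V)$, since $X$ can be filled with dimers, and
$\kappa^{\ell/2}>e$. So the probability that some cluster has more than $R$ flips is at
most $Ne^{-R}$. We take $R=\lceil(p+2)\ln N\rceil$ and discard such clusters from $W$
and $Z$ from now on. Tiles then have at most $5R$ vertices, and their weights retain all
the symmetries of the lattice.

\subsection{Log-concavity in the presence of tiles}
\label{Lor}

A homogeneous polynomial of degree $d$ with non-negative coefficients is
{\it Lorentzian} \cite{BH} if its support is M-convex and each derivative of order
$d-2$ is a quadratic form with at most one positive eigenvalue. Of M-convexity we need
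only that the family of all $d$-element subsets has it. Linear forms with non-negative
coefficients are Lorentzian. Br\"and\'en and Huh \cite{BH} show that the class is closed
under limits, products, non-negative linear substitutions, derivatives in non-negative
directions, and taking the multi-affine part (deleting all monomials that contain a
square).

We also use one fact of linear algebra. Let $\Lambda\neq0$ be a linear form and $q$ a
quadratic form, neither involving the variable $x$. Then
\begin{equation}
\fl x\Lambda+q\ \mbox{has at most one positive eigenvalue}
\quad\Longleftrightarrow\quad q\le0\ \mbox{on}\ \ker\Lambda .
\label{kernel}
\end{equation}
Indeed, taking $\Lambda$ as a coordinate and shifting $x$ turns the form into the direct
sum of $x\Lambda$ and the restriction of $q$ to $\ker\Lambda$.

Now allow a dimer of weight $a_{bw}\ge0$ between any black $b$ and any white $w$, and
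include these weights in (\ref{tiling}). Define the multi-affine polynomial of degree
$N$
\begin{equation}
P=\sum_{A\subseteq V}Z(A)\prod_{{\rm black}\ b\notin A}x_b\prod_{{\rm white}\ w\in A}x_w .
\label{poly}
\end{equation}
{\it Suppose that all tiles are flexible, that $a_{bw}\ge1$ on every edge of $G$ inside
a tile, and that $\sum_{X\ni b}K^{k(X)}W(X)\le1/5$ for every black $b$. Then $P$ is
Lorentzian.} The proof has three steps.

\medskip
(i) {\it One tile of weight $W\le2$.} Keep only the vertices of $X$, with unit weights
on the edges of $G$ inside $X$. Without the tile, the polynomial is the multi-affine
part $P_0$ of $\prod_b(x_b+\sum_{w\sim b}x_w)$, which is Lorentzian. The tile adds
$W\prod_wx_w$. This leaves the support unchanged. Among the quadratic derivatives it
alters only those taken with respect to all white variables but two, say $x_u$ and
$x_v$.

Let $c_w$ be the column of the black--white adjacency matrix that belongs to $w$. Let
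$Q(\xi,\xi')$ be the permanent of the matrix with columns $\xi$, $\xi'$ and $c_w$,
$w\ne u,v$. With $\xi=(x_b)_b+x_uc_u+x_vc_v$, the altered derivative is
\begin{equation}
\frac12Q(\xi,\xi)-\frac12\left[Q(c_u,c_u)x_u^2-2Wx_ux_v+Q(c_v,c_v)x_v^2\right] .
\label{margin}
\end{equation}
At $x_u=x_v=0$ it agrees with the derivative of $P_0$, so $Q$ has at most one positive
eigenvalue. Furthermore, $Q(c_u,c_u)$ is the number of coverings of $X-b-v$, summed over
the neighbours $b$ of $u$. By flexibility it is at least 2, and so is $Q(c_v,c_v)$. The
bracket is therefore positive semidefinite, and (\ref{margin}) has at most one positive
eigenvalue.

\medskip
(ii) {\it Tiles of weight at most 2 with no black vertex in common.} In the polynomial
of each tile from step (i), substitute $x_b\to x_b+\sum_wa'_{bw}x_w$. Here
$a'_{bw}=a_{bw}-1$ on the edges inside that tile and $a'_{bw}=a_{bw}$ otherwise.
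Multiply the results together, with a factor $x_b+\sum_wa_{bw}x_w$ for each remaining
black vertex. The multi-affine part of this product is $P$, which is thus Lorentzian.

\medskip
(iii) {\it Overlapping tiles.} By taking a limit we may assume that all $a_{bw}>0$.
Every multi-affine monomial of degree $N$ then has a positive coefficient.

Suppose that several such polynomials are Lorentzian and differ only in the weights of
tiles through one black vertex $b$. They have the same derivative with respect to $x_b$.
Each quadratic derivative is therefore either common to all of them, or has the form
$x_b\Lambda+q$ with a common $\Lambda\ne0$. By (\ref{kernel}), any convex combination of
the polynomials is Lorentzian. This is a version of the convexity of proper position
\cite{BH,Wang}. Note also that $P$ is jointly affine in the weights of the tiles through
$b$, because a tiling uses at most one of them.

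We use this to process the black vertices one at a time, keeping the following
properties. A processed vertex lies in at most one surviving tile. A surviving tile with
no processed vertex is {\it untouched} and has its original weight. Any other surviving
tile has weight at most $2K^{-r}$, where $r$ is its number of unprocessed black
vertices. At most one of these other tiles has $r>0$, and we call it $Y$.

Choose an unprocessed black vertex $b$, inside $Y$ if $Y$ exists. For each untouched
tile $X\ni b$ put $\lambda_X=K^{k(X)-1}W(X)/2$. By hypothesis
$\sum_X\lambda_X\le1/11$, so $\lambda_0=1-\sum_X\lambda_X\ge1/K$. Then $P$ is the convex
combination of the following branches.
\begin{itemize}
\item With coefficient $\lambda_X$: delete every other tile through $b$, including $Y$,
and give $X$ the weight $W(X)/\lambda_X=2K^{-(k(X)-1)}$.
\item With coefficient $\lambda_0$: delete the untouched tiles through $b$, and divide
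the weight of $Y$, if it exists, by $\lambda_0$.
\end{itemize}
In every branch the listed properties hold with $b$ processed. After $N$ steps each
branch is of the kind treated in (ii). Recombining the branches in reverse order proves
the statement.

\subsection{A two-layer worm update}
\label{Layers}

We cannot evaluate the coefficients of (\ref{poly}) on the whole lattice. We therefore
split the system into two layers, each a union of narrow strips.

Arrange the two-site unit cells of $G$ in rows and columns. A {\it cut} is the set of
edges between two neighbouring columns. Choose an even number of cuts, with spacings
between $5R$ and $15R$, and label them 1 and 2 alternately. In layer $\nu=1,2$ a dimer
has weight 0 on a cut labelled $\nu$, weight 1 on the other cuts, and weight $1/2$ on
all other edges of $G$. A tile contains edges of at most one cut. We assign it, with its
full weight, to a layer whose cuts it avoids.

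Let $Z_\nu(A)$ and $P_\nu$ be the tiling sum and the polynomial (\ref{poly}) of layer
$\nu$. The two weights of each dimer add up to one, so
\begin{equation}
Z=\sum_{A\subseteq V}Z_1(A)Z_2(V-A) .
\label{split}
\end{equation}
Rescaling all white variables by 2 doubles each dimer weight and multiplies $W(X)$ by
$2^{k(X)}$. By (\ref{tilebound}) and Section~\ref{Lor}, both $P_1$ and $P_2$ are
Lorentzian.

Let $n=2N$. Give each vertex $i$ two {\it tokens} $i^1$ and $i^2$, which label its
variables in the two layers. Then $P_1P_2=\sum_Sf(S)\prod_{t\in S}x_t$ is Lorentzian,
where $S$ runs over sets of $n$ tokens. We call $S$ {\it closed} if it has one token at
every vertex. This means that each vertex is covered in exactly one layer, so the closed
states are the terms of (\ref{split}). We call $S$ {\it open} of type $(i,j)$ if it has
no token at $i$, two at $j$, and one elsewhere. Let $Z_{ij}$ be the total weight of that
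type, and set $Z_{ii}=Z$.

A {\it move} does nothing with probability $1/2$. Otherwise it proceeds as follows.
\begin{enumerate}
\item Form $S'$ by exchanging a uniformly chosen token in $S$ for a uniformly chosen
token outside $S$.
\item If $S'$ is closed or open, accept it with probability $\min[1,f(S')/f(S)]$.
\end{enumerate}
A {\it worm} starts at a closed state and makes moves, at least one, until the state is
closed again.

\subsection{Absence of global barriers}
\label{Gap}

The analysis rests on two inequalities. For all vertices $i,j,l$ and every real function
$\phi$ of the state,
\begin{eqnarray}
Z_{ij}Z_{jl}\le ZZ_{il},\label{triangle}\\
Z\,{\rm Var}(\phi)\le2n\sum_{\{S,S'\}}\min[f(S),f(S')]\,[\phi(S)-\phi(S')]^2 .
\label{poincare}
\end{eqnarray}
The variance is over closed states with probabilities $f/Z$. The sum is over pairs of
closed or open states that differ by one exchange. In proving both we may assume $f>0$.
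To arrange this, substitute $x_t\to x_t+\epsilon\sum_{t'}x_{t'}$, take the multi-affine
part, and let $\epsilon\to0$ at the end.

To {\it fix} a vertex, differentiate with respect to one of its two variables and then
set both to zero. To {\it sum over} it, do the same with the sum of the two derivatives.
Both operations preserve the Lorentzian property.

For distinct $i,j,l$, sum over all other vertices, identify the two variables at each of
the three, and differentiate with respect to $x_l$. The result is
\[
2x_l(Z_{jl}x_i+Z_{il}x_j)+Z_{ji}x_i^2+Zx_ix_j+Z_{ij}x_j^2 .
\]
Applying (\ref{kernel}) at $(x_i,x_j)=(Z_{il},-Z_{jl})$ gives (\ref{triangle}). For
$l=i\ne j$, summing over all vertices but $i$ and $j$ leaves the last three terms, whence
$4Z_{ij}Z_{ji}\le Z^2$. The remaining cases are trivial. The same proof applies after
any set of vertices has been fixed.

For (\ref{poincare}) we need an auxiliary bound. Let $\Gamma$ be a set of tokens and $U$
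a set of vertices that carry none of them. Write $[\Gamma]_U=\sum_\theta f(\Gamma+\theta)$,
where $\theta$ runs over the choices of one token at each vertex of $U$. Write
$[\Gamma]^\phi_U$ for the same sum of $f\phi$. Suppose that $|\Gamma|+|U|=n-1$. Let $I$
be a set of further tokens, not at vertices of $U$, and let real numbers $d_t$, $t\in I$,
satisfy $\sum_td_t[\Gamma+t]_U=0$. Define
\begin{equation}
\fl\Phi=\sum_td_t^2[\Gamma+t]_U-\sum_{i\in U}M_i,\qquad
M_i=\sum_{t\ne t'}d_td_{t'}[\Gamma+t+t']_{U-i},
\end{equation}
with the last sum over ordered pairs. We claim that $\Phi\ge0$ and
\begin{equation}
\Big(\sum_td_t[\Gamma+t]^\phi_U\Big)^2\le\Phi D .
\label{transport}
\end{equation}
Here $D$ is the sum of $\min[f(S),f(S')][\phi(S)-\phi(S')]^2$ over the pairs with
$S\cap S'=\Gamma+\theta$ for some $\theta$.

We use induction on $|U|$. If $U$ is empty, subtract from $\phi$ its value at the
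heaviest state $\Gamma+t$ and apply the Cauchy--Schwarz inequality. Otherwise choose
$i\in U$ and put
\[
\fl\omega=[\Gamma+i^1+i^2]_{U-i},\qquad
\eta=\sum_td_t[\Gamma+i^1+t]_{U-i}=-\sum_td_t[\Gamma+i^2+t]_{U-i} .
\]
Form two smaller problems on $U-i$. In the first, add $i^1$ to $\Gamma$, and add $i^2$
to $I$ with coefficient $-\eta/\omega$. In the second, add $i^2$ to $\Gamma$, and add
$i^1$ to $I$ with coefficient $\eta/\omega$. Both satisfy the zero-sum condition.

The two new coefficients are opposite and multiply the same states. The linear sums in
(\ref{transport}) for the smaller problems therefore add up to the original one. For the
same reason, the terms linear in $\eta/\omega$ cancel between their $M$'s. Thus
\begin{equation}
D_1+D_2=D,\qquad\Phi_1+\Phi_2=\Phi+M_i+2\eta^2/\omega .
\label{children}
\end{equation}
Now differentiate the polynomial with respect to the tokens of $\Gamma$ and sum over the
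vertices of $U-i$. Restrict the resulting quadratic form to $x_t=d_tx$ for $t\in I$, with
$x_{i^1},x_{i^2}$ free and all other variables zero. It becomes
\[
\omega\Big(x_{i^1}-\frac{\eta x}{\omega}\Big)\Big(x_{i^2}+\frac{\eta x}{\omega}\Big)
+\Big(\frac{M_i}2+\frac{\eta^2}{\omega}\Big)x^2 .
\]
It has at most one positive eigenvalue, so $M_i+2\eta^2/\omega\le0$. By
(\ref{children}), $\Phi\ge\Phi_1+\Phi_2\ge0$ and
$\sqrt{\Phi_1D_1}+\sqrt{\Phi_2D_2}\le\sqrt{\Phi D}$. This proves (\ref{transport}).

Next we reveal a closed state along a binary decision tree. At a node let $\Gamma$ be
the tokens already fixed, and let $z$ and $z_{ij}$ be the closed and open weights
consistent with them. By (\ref{triangle}), the relation $z_{ij}>z$ on the unfixed
vertices is transitive and irreflexive. Hence some unfixed $j$ has $z_{ij}\le z$ for all
unfixed $i$. We branch on that vertex.

Let the two branches have weights $z_1,z_2$ and averages $\bar\phi_1,\bar\phi_2$. Apply
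(\ref{transport}) with $I=\{j^1,j^2\}$, $d=(1/z_1,-1/z_2)$, and $U$ the other unfixed
vertices. This gives
\[
\frac{z_1z_2}{z}(\bar\phi_1-\bar\phi_2)^2\le\Big(1+2\sum_{i\in U}\frac{z_{ij}}z\Big)D\le2nD .
\]
Summed over the nodes, the left side equals $Z\,{\rm Var}(\phi)$. In each pair counted
by $D$, the set $S\cap S'$ has one token at every vertex except $j$. Both states are
therefore closed or open. The pair also identifies the node, which is found by following
the tree until it branches on $j$. No pair is counted twice, and (\ref{poincare})
follows.

\medskip
{\it Relaxation time.} The sequence of closed states visited is a reversible chain with
holding probability at least $1/2$. Its Dirichlet form is the sum in (\ref{poincare}),
evaluated on the harmonic extension of $\phi$ to open states and divided by $2n^2Z$. Its
spectral gap is therefore at least $1/(4n^3)=1/(32N^3)$.

\medskip
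{\it Worm length.} Put $\rho_{ij}=Z_{ij}/Z$. For white $w$ and black $b$ we have
$\rho_{wb}=Z(V-w-b)/Z$, which does not depend on the cuts and is translation invariant.
If $w$ and $b$ are adjacent, $\rho_{wb}$ is the probability of a static dimer on their
edge. A vertex lies in a tile with probability at most $1/5$, so rotation symmetry gives
$\rho_{wb}\ge1/4$. If the edge is on no cut, placing a dimer on it in both layers shows
that $\rho_{bw}\ge\rho_{wb}/4\ge1/16$.

Let $\rho_*$ be the maximum of $\rho_{wb}$ over all white--black pairs, attained at
$(w,b)$. Let $(w',b')$ be the translate of this pair with $w'$ in the unit cell of $b$.
By (\ref{triangle}),
\[
\rho_*^2/16\le\rho_{wb}\,\rho_{bw'}\,\rho_{w'b'}\le\rho_{wb'}\le\rho_* ,
\]
so $\rho_*\le16$. For arbitrary $i,j$, choose a white $w$ equal or adjacent to $i$ and a
black $b$ equal or adjacent to $j$. Then $\rho_{wi}\rho_{ij}\rho_{jb}\le\rho_*$, which
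gives $\rho_{ij}\le256$. By Kac's formula for return times, the mean length of a worm in
equilibrium is at most $1+\sum_{i\ne j}\rho_{ij}\le256n^2=1024N^2$.

\subsection{Transfer matrices and annealing}

It remains to evaluate $f$ and to supply a starting state.

{\it Tile weights.} There are $e^{O(R)}$ connected sets of at most $5R$ vertices through
a given vertex. On each we count sequences of $m\le R$ flips by dynamic programming. The
state records the initial covering, the current covering and the edges marked so far,
and takes $e^{O(R)}$ values. We retain the sequences that return to their initial
covering with a connected marked graph. The parity condition is then automatic, since
adjacent hexagons must have equal parities and some hexagon is never used. Multiplying
the counts by $(\beta g)^m/m!$ and summing gives $W(X)$. The same tables, with uniformly
distributed ordered times, sample a cluster on $X$ exactly.

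{\it Layer weights.} Each $Z_\nu(A)$ is a product over strips of width $O(R)$. Any tile
can be replaced by dimers of total weight at least $2^{-k(X)}$. Hence, for every $A$, a
specified family of tiles occurs with probability at most $\prod_X2^{k(X)}W(X)$.
Consider a line between two rows of one strip, and let $k_{\rm tot}$ be the sum of
$k(X)$ over the tiles that cross it. Each such tile contains one of $O(R)$ edges, so
(\ref{tilebound}) gives
\[
\langle K^{k_{\rm tot}}\rangle\le\prod_{X\ {\rm crossing}}\left[1+\kappa^{k(X)}W(X)\right]
\le e^{O(R)} .
\]
For any fixed $q$, requiring $k_{\rm tot}\le R'$ on every line, with a suitable
$R'=O(\ln N)$, thus changes $Z_\nu(A)$ by a relative amount at most $N^{-q}$.

The restricted sum is the trace of a product of non-negative transfer matrices. A state
is the list of dimers and tiles crossing a line, and there are $e^{O(R+R')}=N^{O(1)}$
states. A matrix element checks that two consecutive lists are consistent and covers the
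rest of the intervening row by dimers. Each object contributes its weight at its first
row. So $f$ can be evaluated, and a tiling sampled given $S$, to accuracy $O(N^{-q})$ in
polynomial time.

{\it Annealing.} As in \cite{JSV}, we approach the target through a sequence of nearby
distributions. Multiply all tile weights by $\alpha=0,1/N,\dots,1$. All the preceding
bounds hold for each $\alpha$. At $\alpha=0$ we draw a uniform dimer covering exactly,
edge by edge, using the Kasteleyn determinants of the torus \cite{Kenyon}. We then
assign each dimer to a layer with probability equal to its weight there.

The weights $f(S)$ increase with $\alpha$, and
$d\ln Z/d\alpha\le\sum_XW(X)\le N/5$. Each equilibrium distribution is therefore at most
twice the next one, state by state. Starting from it, $\mu$ worms at the next value of
$\alpha$ leave a total variation error at most $e^{-\mu/4n^3}$, and take at most
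$512n^2\mu$ moves on average. We choose $\mu=\lceil4n^3(p+2)\ln N\rceil$, and abort a
stage that exceeds $N^{p+2}$ times this bound. By Markov's inequality the errors of all
$N$ stages add up to $O(N^{-p-1})$.

The total number of moves is bounded by a polynomial independent of $q$. For large
enough $q$, the run with approximate weights can therefore be coupled to the exact run,
with failure probability $O(N^{-p-1})$. Sampling the tiling and then its clusters yields
a history with total error below $N^{-p}$.

Finally, the ratio of $Z$ at $\alpha$ to $Z$ at $\alpha'=\alpha+1/N$ is the average at
$\alpha'$ of $(\alpha/\alpha')^{\#{\rm tiles}}$. This variable lies in $[0,1]$ and has
mean at least $1/2$. Polynomially many independent samples, drawn with $p$ increased by
2, give every ratio to relative accuracy $O(N^{-p-2})$ with high probability. The value
at $\alpha=0$ is known exactly, so this determines $Z$.

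\section{Results for several frustrated XXZ models}

{\it Triangular lattice, $h=0$.} At $J_z=\infty$ each triangle has exactly one
frustrated bond, and the edges dual to these bonds form a dimer covering of $G$. Each
covering corresponds to two opposite spin states, for exactly one of the four choices of
periodic or antiperiodic boundary conditions. Antiperiodic here means a rotation by
$\pi$ about the $x$ axis. Exchanging two neighbouring spins changes the ten bonds around
them, and respects the constraint precisely when these bonds alternate. The projected
Hamiltonian is thus model T with $g=J_\perp/2$ \cite{WPV}. Our parity condition says
exactly that every spin returns to its initial value. Since (\ref{range}) reads
$T\ge50J_\perp$, this proves the main result.

For finite $J_z$, let $\Pi$ project onto the minimally frustrated states, and measure
energies from their Ising energy. All other states have Ising energy at least $J_z/2$.
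The exchange term $H_\perp$ has norm at most $E=3NJ_\perp/2$. Bounding its off-diagonal
blocks by the Cauchy--Schwarz inequality gives, for any $\delta>0$,
\[
H\ge\Pi(H_\perp-\delta T)\Pi+\Big(\frac{J_z}2-E-\frac{E^2}{\delta T}\Big)(1-\Pi) .
\]
The partition functions, summed over boundary conditions, therefore obey
\[
Z_{J_z}\le e^\delta Z_\infty+2^{N+2}\exp\left[-\beta J_z/2+\beta E+(\beta E)^2/\delta\right] .
\]
Take $\delta=N^{-p-1}$ and $\beta J_z\ge N^{p+3}$. Since $\beta E\le0.03N$ and
$Z_\infty\ge1$, we get $Z_{J_z}\le[1+O(\delta)]Z_\infty$. The world-lines at $J_z=\infty$
are a subset of those at finite $J_z$, with the same weights. The two distributions thus
differ by $O(\delta)$, and the same algorithm applies at a cost independent of $J_z$.

\medskip
{\it Kagome lattice, Mott lobes.} At magnetization $\pm1/6$ and large $J_z$, each
triangle contains one minority spin. Kagome sites are the edges of $G$, so the minority
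spins form a dimer covering. The leading effective Hamiltonian is model K with
$g=3J_\perp^3/2J_z^2$ \cite{VBS,Cabra}. The only closed histories omitted by our parity
condition flip every hexagon an odd number of times. Their total weight is at most
$2\sinh^N(\beta g)$, which is exponentially small. {\it This effective model can
therefore be simulated in polynomial time for $T\ge15g=22.5J_\perp^3/J_z^2$.} At
$J_z=50J_\perp$, for example, the threshold is $0.009J_\perp$.

\medskip
{\it Kagome lattice, $h=0$.} Here the classical manifold is not critical, and a standard
cluster expansion about it suffices. {\it There is a constant $c_0>0$ such that, for
$\beta|J_\perp|\le c_0$ and every $0\le J_z\le\infty$, the partition function can be
computed to relative error $N^{-p}$ in polynomial time.} Either sign of $J_\perp$ is
allowed.

In a world-line configuration, call a triangle (a vertex of $G$) {\it active} if an
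exchange occurs in it. Call it a {\it junction} if it is active or adjacent to an active
triangle. Any other triangle has three static spins $\sigma_i=\pm1$ and weight
\[
\fl c\,[1-x(\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1)],\qquad
c=\frac{3+e^{-\beta J_z}}4,\qquad x=\frac{1-e^{-\beta J_z}}{3+e^{-\beta J_z}}\le\frac13 .
\]
On each edge that touches no active triangle, give the two ends separate copies of the
spin and insert $(1+\sigma\sigma')/2$. Expand, and call an edge {\it used} if it
contributes $\sigma\sigma'$ or touches an active triangle. After division by
$2^{3N}c^{2N}$, the partition function is a sum over vertex-disjoint polymers, namely
the components of used edges with their active vertices specified.

In a polymer, a vertex that is not a junction has two used edges and contributes $-x$.
A junction contributes at most $4/3$ in modulus. Each active triangle contributes a
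further factor of at most $\epsilon=e^{\beta|J_\perp|}-1$, because at most two of its
bonds are antiparallel at any time. We now sum the absolute weights of the polymers
through a given vertex, with an extra factor $1.11$ for each of their vertices.

A polymer with no active vertex is a cycle of even length $j\ge6$. Since $G$ has no
4-cycles, at most $3\cdot2^{j-4}$ of these pass through the vertex. They contribute at
most $(3/16)\sum_j0.74^j<0.07$.

A polymer with $m\ge1$ active vertices has at most $4m+1$ junctions, if the starting
vertex is counted as one. Explore it from that vertex. At each junction record whether
it is active and which edges are used, for which there are at most 16 choices. Along
each new edge record the turns up to the next junction, which costs
$\sum_{j\ge0}0.74^j<4$. The total factor per junction is below
$16\cdot4^3\cdot1.48<1600$. These polymers thus contribute at most
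$2\sum_{m\ge1}1600^{4m+1}\epsilon^m$, which is below $0.03$ for small $c_0$.

The whole sum is below $0.1$, and $1.11>e^{0.1}$. This is the Koteck\'y--Preiss condition
\cite{KP} with an exponential margin, uniformly in $J_z$. The cluster expansion of the
logarithm of the partition function may therefore be truncated at size $O(\ln N)$. By
inclusion--exclusion over active triangles, a polymer weight is a sum of traces over its
own spins, computable in time exponential in its size. The truncated expansion can then
be enumerated in polynomial time \cite{HPR}.

\section{Discussion}

Large $J_z$ does not by itself force a QMC simulation to freeze. The plaquette
decomposition of \cite{Melko} removes local barriers. Equation (\ref{poincare}), together
with the bound on the worm length, excludes every superpolynomial barrier for the present
update, including those between winding sectors. The reason is that quantum resonances
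take place only on flexible regions, where the log-concavity of classical dimers has
room to spare. No decay of correlations is used, which is why the method reaches a
critical manifold.

The result has clear limits. Its temperatures lie well above those of the supersolid and
valence-bond phases, so it says nothing about their ground states. On the triangular
lattice it covers $J_z=\infty$ and $J_z/T$ polynomially large in $N$, but not a fixed
finite $J_z$ as $N\to\infty$. In that regime virtual exchanges act on regions that need
not be flexible, and thermal defects violate the dimer constraint. The four boundary
conditions are sampled together. The purely periodic one can be selected by rejection,
at a cost inverse to its relative weight, which we have not bounded. Finally, the cost
of a move is a polynomial of high degree, and we report no simulations. Whether the
simpler loop updates used in practice \cite{Yan,DSA} obey a similar bound remains open.

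\end{document}
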